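\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,total={6in,8.6in}]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{Div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Kinetic equations for colliding beams]{Microscopic derivation of the
Vlasov and Boltzmann equations for colliding beams without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the kinetic equations of two colliding beams from the deterministic
dynamics of their particles. For point charges with the unregularised Coulomb
interaction, attractive or repulsive, we obtain the beam--beam Vlasov--Poisson
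system for beams of any length and intensity, with an error of order
$(\log N/N)^{1/2}$. In the Boltzmann--Grad scaling we obtain a nonlinear
Boltzmann equation without angular cutoff, for potentials of infinite range with
fast enough polynomial decay, as long as it has a regular solution.
\end{abstract}

\maketitle

\section{Introduction}

The beam--beam Vlasov system is the standard description of two bunches of
ultrarelativistic charges passing through each other in a collider \cite{YC}.
At such speeds the field of a charge is compressed into the plane orthogonal to
its motion. The electric and magnetic forces within one bunch cancel, and
particles of opposite bunches exchange a transverse impulse at the instant when
they pass each other.

We index the beams by $\sigma=\pm$ and cut each of them into slices with labels
$a\in[0,T]$. Slice $a$ of beam $\sigma$ has axial position $\sigma(t-2a)$ at time
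$t$, so it crosses slice $b$ of the other beam at time $a+b$. We call $b=t-a$ the
\emph{age} of slice $a$. Let $f^\sigma(a,b,z)$ be its density at age $b$ in the
transverse variables $z=(x,v)\in\R^2\times\R^2$, and let
$\rho^\sigma=\int f^\sigma\dd v$. When $\sigma$ is fixed we omit it, and a star
refers to the slice which is being crossed:
\[ h^*(a,b):=h^{-\sigma}(b,a). \]
The system then reads
\begin{equation}\label{vlasov}
 \partial_b f+v\cdot\nabla_x f+(K\ast\rho^*)\cdot\nabla_v f=0,
 \qquad f(a,0,\cdot)=f_0(a,\cdot).
\end{equation}
For point charges $K(x)=\gamma x/|x|^2$ with $\gamma\in\R$. This is the
three-dimensional Coulomb force integrated along a straight passage.

If the interaction is strong but decays quickly, individual collisions take the
place of the mean field, and one expects the Boltzmann equation in its
high-energy form
\begin{equation}\label{boltzmann}
 \partial_b f+v\cdot\nabla_x f=\rho^*\,Qf,\qquad
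 Qf(v):=\int_{\R^2}\big(f(v-\kappa(w))-f(v)\big)\dd w,
\end{equation}
with the same initial condition. Here $\kappa(w)$ is the impulse at impact
parameter $w$. For a prescribed $\rho^*$ this is the equation of Moli\`ere's
theory of multiple scattering \cite{Bethe}. When the potential has infinite
range the total cross section is infinite, so there is no angular cutoff.

We shall obtain both equations from the following particle system. Each particle
has a label and a transverse state $(X,V)$. It moves freely, $\dot X=V$, except at
crossings. When particles $(X,V)$ and $(X',V')$ of opposite beams, with labels $a$
and $b$, cross at time $t=a+b$, their velocities jump:
\begin{equation}\label{particles}
 V(t+)-V(t-)=k\big(X(t)-X'(t)\big)=-\big(V'(t+)-V'(t-)\big).
\end{equation}
The kernel $k:\R^2\to\R^2$ is an odd Borel function. Every particle interacts
with every particle of the other beam, and only the initial data are random. The
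dynamics conserves momentum and is reversible. It is symplectic if $k$ is a
gradient. It is also the limit of Newton's equations in $\R^3$ for long and fast
bunches (Proposition~\ref{prop-newton}).

For Lipschitz forces the derivation of Vlasov equations goes back to Braun and
Hepp \cite{BH} and Dobrushin \cite{Dob}. Hauray and Jabin \cite{HJ} treated forces
of size $|q|^{-p}$ with $p<1$. The three-dimensional Coulomb force was reached
with a cutoff at distances slightly above $N^{-1/3}$ by Lazarovici and Pickl
\cite{LP}, and slightly above $N^{-5/12}$ by Feistl-Held and Pickl \cite{FP}.
Without cutoff or noise, Duerinckx and Jabin \cite{DJ} covered forces in
$L^{2-\eta}_{\mathrm{loc}}$ for small $\eta$. This includes the planar Coulomb
force but not the spatial one. Very recently He and Lin \cite{HL1,HL2} removed the
cutoff in three dimensions, on an initial time interval determined by the data.
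Their papers are the closest to our first result. System \eqref{particles} has
the same close encounters as theirs: a passage at distance $r$ transfers an
impulse of order $1/(Nr)$, whose derivative in $r$ is of order one already at the
distance $N^{-1/2}$ reached by a typical particle. In the geometry of colliding
beams we go further in two directions. There is no restriction on the duration or
the strength of the interaction. Moreover, we allow all kernels
$|K(x)|=|x|^{-p}$ with $p<2$. These come from three-dimensional forces
$|q|^{-p-1}$, up to the threshold of local integrability.

The Boltzmann equation was derived for hard spheres by Lanford \cite{Lan} and for
potentials of finite range in \cite{GST,PSS}, in each case for a short time. Deng,
Hani and Ma \cite{DHM} extended Lanford's theorem to the lifespan of a regular
solution. For potentials of infinite range the results we know concern linear
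equations. Desvillettes and Pulvirenti \cite{DP} considered a Lorentz gas with a
slowly diverging range, and Ayi \cite{Ayi} a tagged particle in a gas at
equilibrium with a superexponentially decaying potential. Our second result gives
a nonlinear and spatially inhomogeneous equation, for untruncated potentials with
polynomial decay and for any number of mean free paths.

Both results use the geometry in an essential way, and we do not settle the
corresponding problems for an isotropic gas. The order in which the particles
cross prevents any of them from influencing its future partners. Conditionally on
the particles ahead of it and on the other beam, each particle therefore has a
density which is a rearrangement of its initial density. This holds however
violent the earlier encounters were, and it allows us to compare densities
without estimating the stability of any trajectory. An ordering of a similar kind
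is imposed by design in the sequential particle methods of \cite{DJL}, where the
interaction is not reciprocal. For \eqref{boltzmann} we also use Serre's
compensated integrability \cite{Serre1,Serre2}, velocity averaging \cite{GLPS} and
a commutator estimate in the manner of DiPerna and Lions \cite{DL}. Velocity
averaging was applied to a stochastic particle system by Rezakhanlou \cite{Rez}.

\subsection*{Conditions on the initial data}
The functions $f_0^\pm:[0,T]\times\R^4\to[0,\infty)$ are Borel, bounded and
compactly supported. The labels of the particles and their states at age zero form
two independent Poisson processes $\Pi^\pm$ on $[0,T]\times\R^4$, with intensities
$Nf_0^\pm(a,z)\dd a\dd z$, where $N\ge2$. This is the usual grand canonical form of
independent data. Almost surely there are finitely many particles and their labels
are distinct, so \eqref{particles} defines the motion for all times. We take
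velocities to be right-continuous.

\subsection*{Scalings of the interaction}
The \emph{mean-field scaling} is
\begin{equation}\label{MF}
 k=\frac1N K,\qquad K\in L^1(\R^2)+L^\infty(\R^2).
\end{equation}
In this case the error will be measured by
\[ e_N:=\frac1N+\sup_{y\in\R^2}\int_{|x-y|\le1}
   \min\Big\{|K(x)|,\frac{|K(x)|^2}{N}\Big\}\dd x . \]
It tends to zero by dominated convergence. For $K(x)=\gamma x/|x|^{p+1}$ one finds
$e_N\le CN^{-1}\log N$ if $p=1$, and $e_N\le CN^{1-2/p}$ if $1<p<2$.

The \emph{Boltzmann--Grad scaling} is
\begin{equation}\label{BG}
 k(x)=\kappa(x/\varepsilon),\qquad N\varepsilon^2=1,\qquad
 \kappa\in L^1(\R^2),\qquad |\kappa(w)|\le C|w|^{-s}\ \text{ for }|w|\ge1.
\end{equation}
For $s>2$ this covers smooth potentials whose force decays like $|q|^{-s-1}$. It
covers the Yukawa potential for every $s$.

Section~\ref{sec-main} states the results. Section~\ref{sec-solutions} deals with
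the solutions of the macroscopic and microscopic equations.
Section~\ref{sec-prelim} introduces the conditional densities and gives their a
priori bounds. The theorems are proved in Section~\ref{sec-proof}, and the two
propositions of Section~\ref{sec-solutions} in Section~\ref{sec-props}.

\subsection*{Notation}
We write $S_b(x,v)=(x+bv,v)$ for the free flow and $\langle\cdot,\cdot\rangle$ for
the integral pairing. For a random function $h(a,b,x)$ we set
\[ \tn{h}_p^p:=\E\int_0^T\!\!\int_0^T\!\!\int_{\R^2}|h|^p\dd x\dd b\dd a. \]
For a function $\psi$ on $\R^2$ we put
$\psi_\lambda=\lambda^{-2}\psi(\cdot/\lambda)$. We fix a smooth probability density
$J$ supported in the unit disc. Constants $C$ may depend on $T$, the data, the
kernel $K$ or $\kappa$ and the macroscopic solution, but never on $N$.

\section{Main results}\label{sec-main}

For ages outside $[0,T]$ we continue all densities by the free flow. We compare
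the empirical measure of a beam at time $t\in[0,2T]$ with its macroscopic density:
\[ \mu_t:=\frac1N\sum_i\delta_{(a_i,X_i(t),V_i(t))},\qquad
   f_t(a,z):=f(a,t-a,z). \]

A \emph{regular solution of \eqref{vlasov}} is a pair $f^\sigma=(F^\sigma)^2$ with
the following properties. Each $F^\sigma$ is continuous and compactly supported in
$[0,T]^2\times\R^4$, has continuous first derivatives in $(b,z)$, and satisfies the
transport equation in \eqref{vlasov}. In addition, $\nabla_vF^\sigma$ is uniformly
Lipschitz in $v$.

\begin{theorem}\label{thm-vlasov}
Assume \eqref{MF} and let $f$ be a regular solution of \eqref{vlasov}. Then, for
both beams, all $t\in[0,2T]$ and all bounded Borel functions $\varphi(a,z)$,
\[ \E\,\big|\langle\mu_t-f_t,\varphi\rangle\big|^2
   \le C\,\|\varphi\|_\infty^2\,e_N . \]
In particular, let $K(x)=\gamma x/|x|^2$ and let $f_0^\pm$ be squares of compactly
supported $C^2$ functions. Then a regular solution exists for every $\gamma\in\R$
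and every $T>0$, and
\[ \E\,\big|\langle\mu_t-f_t,\varphi\rangle\big|^2
   \le C\,\|\varphi\|_\infty^2\,\frac{\log N}{N}. \]
\end{theorem}

The last bound is optimal up to the logarithm, since the initial sample already
has variance of order $1/N$. We also obtain propagation of chaos in total
variation. Let $f^{(n)}_t$ be the $n$-th correlation measure of a beam. That is,
$\langle f_t^{(n)},\varphi\rangle$ is $N^{-n}$ times the expected sum of $\varphi$
over all $n$-tuples of distinct particles of that beam at time $t$.

\begin{corollary}\label{cor-chaos}
Under the assumptions of Theorem~\ref{thm-vlasov}, for every $n\ge1$,
\[ \sup_{0\le t\le2T}\big\|f_t^{(n)}-f_t^{\otimes n}\big\|_{\mathrm{TV}}
   \le C_n\sqrt{e_N}. \]
\end{corollary}

A \emph{regular solution of \eqref{boltzmann}} is a pair of nonnegative Borel
functions such that
\begin{equation}\label{regular-B}
 \sup_{\sigma,a,b}\Big(\|f\|_{W^{1,1}(\R^4)}+\int|z|f\dd z
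 +\Big\|\int(f+|\nabla_vf|)\dd v\Big\|_{L^\infty_x}\Big)<\infty
\end{equation}
and such that, for each $a$, the map $b\mapsto f\circ S_b$ is absolutely continuous
in $L^1(\R^4)$, starts at $f_0$ and has derivative $(\rho^*Qf)\circ S_b$.

\begin{theorem}\label{thm-boltzmann}
Assume \eqref{BG} with $s>26$. Let $T>0$ be arbitrary and let $f$ be a regular
solution of \eqref{boltzmann}. There is $c>0$, depending only on $s$, such that for
both beams, all $t\in[0,2T]$ and all bounded Borel functions $\varphi(a,z)$ which
are Lipschitz in $z$,
\[ \E\,\big|\langle\mu_t-f_t,\varphi\rangle\big|
   \le C\big(\|\varphi\|_\infty+\|\nabla_z\varphi\|_\infty\big)N^{-c}. \]
\end{theorem}

The number $26$ comes from the regularity exponent in
Corollary~\ref{cor-regularity} below. The natural range is $s>2$, and our proof
does not reach it.

\section{Properties of solutions}\label{sec-solutions}

\subsection{Macroscopic equations}
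Let $\omega(z)=(1+|z|^2)^{-3}$ and $\|h\|_\omega=\sup|h|/\omega$.

\begin{proposition}[Existence]\label{prop-existence}
\leavevmode
\begin{enumerate}[i.]
\item Let $K(x)=\gamma x/|x|^2$ and $f_0^\pm=(F_0^\pm)^2$ with
$F_0^\pm\in C_c^2([0,T]\times\R^4)$. Then \eqref{vlasov} has a regular solution,
for any $\gamma$ and $T$.
\item Let $\kappa\in L^1\cap L^\infty$ and $f_0^\pm\in C_c^1([0,T]\times\R^4)$. Put
$A_0=\max_\sigma(\|f_0\|_\omega+\|\nabla_zf_0\|_\omega)$. There is $C_0$, depending
only on $\kappa$, such that \eqref{boltzmann} has a regular solution whenever
$C_0Te^{C_0T}A_0\le1$.
\end{enumerate}
\end{proposition}

The first part is the existence statement in Theorem~\ref{thm-vlasov}. The second
part only supplies examples. Its smallness condition is not used in
Theorem~\ref{thm-boltzmann}.

\subsection{Microscopic equations}
Let $U\in C^2(\R^3\setminus\{0\})$ be radial, with $|\nabla U(q)|\le C|q|^{-2}$ for
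$|q|\ge1$. Define $k(0)=0$ and
\begin{equation}\label{eikonal}
 k(x):=-\frac12\int_\R\nabla_xU(x,\zeta)\dd\zeta,\qquad x\ne0.
\end{equation}
The Coulomb potential $U(q)=\gamma/(N|q|)$ gives $k(x)=\gamma x/(N|x|^2)$. A
potential of the form $U_0(q/\varepsilon)$ gives a kernel of the form
$\kappa(x/\varepsilon)$. Consider Newton's equations in $\R^3$,
\begin{equation}\label{newton}
 \ddot q_i=-L\sum_{j\ne i}\nabla U(q_i-q_j),
\end{equation}
where the sum runs over the particles of \emph{both} beams. At time zero, a particle
of beam $\sigma$ with label $a$ has axial position $-2\sigma La$, axial velocity
$\sigma L$, and the same transverse state as in \eqref{particles}.

\begin{proposition}[Limit of fast beams]\label{prop-newton}
Fix $N$. Almost surely, the solution of \eqref{newton} exists on $[0,2T]$ for all
large $L$. As $L\to\infty$, its transverse positions and velocities converge to
those of \eqref{particles}, with the kernel \eqref{eikonal}, at every time which is
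not a crossing time.
\end{proposition}

Hence, for fixed $t$ and bounded Lipschitz $\varphi$, both theorems give convergence
in probability for \eqref{newton} if $L$ grows fast enough with $N$. We give no
bound on the growth required.

\section{Preliminary results}\label{sec-prelim}

\subsection{Conditional densities}
Fix a realisation of the particle system. A \emph{probe} in beam $\sigma$ with
label $a$ is a fictitious particle which receives the kicks \eqref{particles} from
the particles of the other beam and exerts none. Let $\Psi_{a,b}(z)$ be its state at
age $b$ if its state at age zero is $z$. A real particle $(a,z)\in\Pi^\sigma$
receives the same kicks as the probe with the same data, so its state at age $b$ is
$\Psi_{a,b}(z)$. All these quantities are obtained by finitely many Borel
operations and are jointly measurable.

\begin{lemma}\label{lem-causal}
The map $\Psi_{a,b}$ is a bijection of $\R^4$ which preserves Lebesgue measure. It
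depends only on the points of $\Pi^\sigma$ with labels $<a$ and on the points of
$\Pi^{-\sigma}$ with labels $\le b$.
\end{lemma}

\begin{proof}
The map is a finite composition of free flights and of shears
\[ (x,v)\mapsto(x,v+k(x-Y)). \]
Here $Y$ is the position at age $a$ of a particle of beam $-\sigma$ with label
$\le b$. The points $Y$ do not depend on the probe. Each factor is therefore a
measure preserving bijection, by Fubini's theorem.

Let $\mathcal A$ be the set of particles of beam $\sigma$ with labels $<a$, and let
$\mathcal B$ be the set of particles of beam $-\sigma$ with labels $\le b$. At ages
$\le b$, a member of $\mathcal A$ crosses only members of $\mathcal B$, and these
then have ages $<a$. At ages $<a$, a member of $\mathcal B$ crosses only members of
$\mathcal A$, and these then have ages $\le b$. This part of the dynamics is thus
closed, and it is determined by the data of $\mathcal A\cup\mathcal B$. Positions are
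continuous in time, so it also determines the points $Y$.
\end{proof}

We define the random densities
\[ f_N(a,b,\cdot):=f_0(a,\cdot)\circ\Psi_{a,b}^{-1},\qquad
   \rho_N:=\int f_N\dd v,\qquad f_{N,t}(a,z):=f_N(a,t-a,z). \]
For every realisation, $f_N(a,b,\cdot)$ has the same $L^p$ norms as $f_0(a,\cdot)$.

\subsection{Law of large numbers}
We use two standard facts about Poisson processes. Let $H(a,z)$ be a Borel function
of $(a,z)$, of $\Pi^{-\sigma}$, and of the points of $\Pi^\sigma$ with labels $<a$.
If $H\ge0$ or $\E\int|H|f_0<\infty$, the Mecke formula \cite[Theorem 4.1]{LaP} gives
\begin{equation}\label{mecke}
 \E\sum_{(a,z)\in\Pi^\sigma}H(a,z)=N\,\E\int Hf_0\dd z\dd a .
\end{equation}
If $H$ is bounded, the isometry for compensated Poisson integrals of predictable
functions \cite[Section II.3]{IW}, with the label as time, gives
\begin{equation}\label{isometry}
 \E\Big|\sum_{(a,z)\in\Pi^\sigma}H(a,z)-N\int Hf_0\dd z\dd a\Big|^2
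 =N\,\E\int H^2f_0\dd z\dd a .
\end{equation}

\begin{lemma}\label{lem-lln}
\leavevmode
\begin{enumerate}[i.]
\item For every bounded Borel function $\varphi$,
\[ \E|\langle\mu_t-f_{N,t},\varphi\rangle|^2\le C\|\varphi\|_\infty^2/N. \]
\item Fix $\sigma$ and $a$. For a particle of beam $-\sigma$ with label $b$, let
$Y_b$ be its position at age $a$. Let $H(b,y)$ be a Borel function of $(b,y)$, of
$\Pi^\sigma$, and of the points of $\Pi^{-\sigma}$ with labels $<b$. If $H$ is
bounded or nonnegative, then
\[ \E\sum_bH(b,Y_b)=N\,\E\int_0^T\!\!\int H(b,y)\,\rho_N^*(a,b,y)\dd y\dd b , \]
where the sum runs over the labels of beam $-\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, apply \eqref{isometry} to $\varphi(a,\Psi_{a,t-a}(z))$. This
function is admissible by Lemma~\ref{lem-causal}.

For the second part, note that $Y_b$ is the position component of
$\Psi^{-\sigma}_{b,a}(z)$, where $(b,z)\in\Pi^{-\sigma}$. This component maps
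$f_0^{-\sigma}(b,z)\dd z$ to $\rho_N^*(a,b,y)\dd y$. By Lemma~\ref{lem-causal} we
can apply \eqref{mecke} to beam $-\sigma$.
\end{proof}

By Lemma~\ref{lem-causal}, the function $H$ in the second part may depend on the
left limit $f_N(a,b-,\cdot)$. Under an integral in $b$, this left limit can be
replaced by $f_N(a,b,\cdot)$.

\subsection{Integrability and regularity of the spatial density}
This subsection is needed only for Theorem~\ref{thm-boltzmann}. We use the
following theorem of Serre \cite{Serre1,Serre2}. Let $A$ be an integrable, compactly
supported field of symmetric positive semidefinite $3\times3$ matrices on $\R^3$,
whose row-wise divergence is a finite measure. Then
\begin{equation}\label{serre}
 \int_{\R^3}(\det A)^{1/2}\le C\,\|\Div A\|_{\mathrm{TV}}^{3/2}
\end{equation}
with a universal constant $C$.

Write $(X(b),V(b))=\Psi_{a,b}(z)$, and let $\Var V$ be the sum of the norms of the
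jumps of $V$. Put
\[ W(a):=1+\int f_0(a,z)\Var V\dd z. \]
Since $f_0$ has compact support,
\begin{equation}\label{moment}
 \sup_{0\le b\le T}\int|z|f_N(a,b,z)\dd z\le CW(a).
\end{equation}
The next lemma is deterministic.

\begin{lemma}\label{lem-deterministic}
Fix a realisation and a label $a$ with $W=W(a)<\infty$.
\begin{enumerate}[i.]
\item We have $\int_0^T\!\int\rho_N^{5/2}\dd x\dd b\le CW$.
\item Let $\psi\in C_c^1(\R^2)$ have integral zero, and let $0<\lambda\le1$. Then
$\psi_\lambda\ast\rho_N=G_1+G_2$, where
\[ \int_0^T\!\!\int|G_1|\dd x\dd b\le C_\psi W\lambda^{3/13},\qquad
   \int_0^T\!\!\int|G_2|^2\dd x\dd b\le C_\psi\lambda^{2/13}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
i. Keep only those $z$ for which $\sup_b|V(b)|\le R$. Let $g\le f_N$ be the density
of these probes and $r=\int g\dd v$. As $R\to\infty$, $r$ increases to $\rho_N$. It
is therefore enough to bound $r$ uniformly in $R$. Set
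\[ A(b,x):=\mathbf 1_{(0,T)}(b)\int(1,v)\otimes(1,v)\,g(b,x,v)\dd v. \]
This field is bounded and compactly supported.

Where $r>0$ we have $\det A=r^3\det\Sigma$, where $\Sigma$ is the covariance matrix
of the velocity distribution $g/r$. Let $\bar v$ be its mean. By Markov's
inequality, the ellipse $(v-\bar v)\cdot\Sigma^{-1}(v-\bar v)\le4$ carries at least
half of its mass. The area of this ellipse is $4\pi\sqrt{\det\Sigma}$, and
$g\le\|f_0\|_\infty$. Hence $r/2\le4\pi\|f_0\|_\infty\sqrt{\det\Sigma}$, and
\begin{equation}\label{det}
 r^{5/2}\le C(\det A)^{1/2}.
\end{equation}

Let $\tilde A$ be the field built in the same way from the rescaled paths
$(X/W,V/W)$. For $\xi\in C_c^\infty(\R^3;\R^3)$,
\[ \int\tilde A:\nabla\xi=\int_{\{\sup|V|\le R\}}f_0\int_0^T
   \Big(1,\frac{V}{W}\Big)\cdot\frac{\mathrm d}{\mathrm db}\,
   \xi\Big(b,\frac{X}{W}\Big)\dd b\dd z. \]
An integration by parts in $b$ gives
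\[ \|\Div\tilde A\|_{\mathrm{TV}}
 \le\int f_0\Big(2+\frac{|V(0)|+|V(T)|+\Var V}{W}\Big)\dd z\le C. \]
The rescaling multiplies $r$ by $W^2$ and $\Sigma$ by $W^{-2}$. Thus
$\det\tilde A(b,x/W)=W^2\det A(b,x)$, and
\[ \int(\det\tilde A)^{1/2}=W^{-1}\int(\det A)^{1/2}. \]
The claim follows from \eqref{serre} for $\tilde A$ and from \eqref{det}.

ii. Put $\tau=\lambda^{8/13}$ and $R=\lambda^{-3/13}$. Divide $[0,T]$ into at most
$C/\tau$ intervals $I$ of length at most $\tau$, with left endpoints $b_I$. Let
$g_I=f_N(a,b_I,\cdot)\mathbf 1_{|v|\le R}$. For $b\in I$ define
\[ r_I(b,x):=\int g_I(x-(b-b_I)v,v)\dd v,\qquad
   G_2:=\psi_\lambda\ast r_I,\qquad G_1:=\psi_\lambda\ast(\rho_N-r_I). \]

By \eqref{moment}, the mass removed in the definition of $g_I$ is at most $CW/R$.
During $I$, a probe stays within $\tau\Var_IV$ of its free continuation from $b_I$.
Here $\Var_IV$ counts the jumps in $I$ after $b_I$. Moreover
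$\|\psi_\lambda(\cdot-x)-\psi_\lambda(\cdot-x')\|_1\le C|x-x'|/\lambda$. Therefore
\[ \|G_1(b)\|_1\le\frac{CW}{R}+\frac{C\tau}{\lambda}\int f_0\Var_IV\dd z,
   \qquad b\in I. \]
Integrating over $I$ and summing over the intervals, we obtain the bound
$CW(R^{-1}+\tau^2/\lambda)=2CW\lambda^{3/13}$.

For $G_2$ we take the Fourier transform in $x$, with dual variable $\eta$:
\[ \hat r_I(b,\eta)=\int e^{-i(b-b_I)\eta\cdot v}\hat g_I(\eta,v)\dd v. \]
We use Plancherel's theorem in the component of $v$ parallel to $\eta$, and the
Cauchy--Schwarz inequality in the other component. This gives
\[ \int_\R|\hat r_I(b,\eta)|^2\dd b
   \le\frac{4\pi R}{|\eta|}\int|\hat g_I(\eta,v)|^2\dd v. \]
Since $\psi$ has integral zero, $|\hat\psi(\lambda\eta)|^2\le C\lambda|\eta|$. Hence
\[ \int_I\|G_2\|_2^2\dd b\le C\lambda R\|g_I\|_2^2\le C\lambda R. \]
The sum over the intervals is at most $C\lambda R/\tau=C\lambda^{2/13}$.
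\end{proof}

\begin{corollary}\label{cor-regularity}
Assume \eqref{BG}. Then, for both beams,
\begin{equation}\label{apriori}
 \E\int_0^TW(a)\dd a+\tn{\rho_N}_2+\tn{\rho_N}_{5/2}\le C.
\end{equation}
Moreover, for all $y,y'\in\R^2$ and every random function $h(a,b,x)$,
\begin{equation}\label{translation}
 \tn{\big(\rho_N^*(\cdot+y)-\rho_N^*(\cdot+y')\big)h}_1
 \le C|y-y'|^{1/13}\big(\tn h_2+\tn h_{5/2}\big),
\end{equation}
where the translations act on $x$.
\end{corollary}

\begin{proof}
Let $M=\max_\sigma\E\int_0^TW(a)\dd a$. By Lemma~\ref{lem-deterministic}.i and
H\"older's inequality,
\[ \tn{\rho_N}_{5/2}^{5/2}\le CM,\qquad
   \tn{\rho_N}_2^2\le\tn{\rho_N}_1^{1/3}\,\tn{\rho_N}_{5/2}^{5/3}\le CM^{2/3}. \]
On the other hand,
\[ W(a)-1=\sum_b\int|k(x-Y_b)|\,\rho_N(a,b-,x)\dd x. \]
Since $N\|k\|_1=\|\kappa\|_1$, Lemma~\ref{lem-lln}.ii and Young's inequality give
\[ M\le T+\|\kappa\|_1\,\tn{\rho_N^+}_2\,\tn{\rho_N^-}_2\le T+CM^{2/3}. \]
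If $\kappa$ is bounded, then $W(a)\le1+C\,\#\Pi^{-\sigma}$. So $M$ is finite, and it
is bounded by a constant which depends on $\kappa$ only through an upper bound for
$\|\kappa\|_1$. In general we apply this to $\kappa\mathbf 1_{|\kappa|\le n}$. For a
given realisation and a given probe there are only finitely many kicks, so the
truncation has no effect when $n$ is large. Fatou's lemma then gives $M\le C$. This
proves \eqref{apriori}.

Let $\|\cdot\|_{\mathcal X}$ be the norm of $L^{5/3}+L^2$ for the measure used in
$\tn{\cdot}_p$. Take $\psi$ and $\lambda$ as in Lemma~\ref{lem-deterministic}.ii. On
the set $\{|G_1|<|G_2|\}$, the function $\psi_\lambda\ast\rho_N$ has $L^2$ norm at
most $C\lambda^{1/13}$. On the complement it has $L^1$ norm at most
$C\lambda^{3/13}$ and $L^{5/2}$ norm at most $C$. Since
$\frac35=\frac13+\frac23\cdot\frac25$, its $L^{5/3}$ norm there is at most
$C\lambda^{1/13}$. Thus
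\[ \|\psi_\lambda\ast\rho_N\|_{\mathcal X}\le C\lambda^{1/13}. \]
We use this for $\psi=J_{1/2}-J$ and sum over dyadic scales. We also use it for the
components of $\nabla J$. The results are
\[ \|\rho_N-J_\lambda\ast\rho_N\|_{\mathcal X}\le C\lambda^{1/13},\qquad
   \|\nabla(J_\lambda\ast\rho_N)\|_{\mathcal X}\le C\lambda^{1/13-1}. \]
If $|y-y'|\le1$, the choice $\lambda=|y-y'|$ gives
\[ \|\rho_N(\cdot+y)-\rho_N(\cdot+y')\|_{\mathcal X}\le C|y-y'|^{1/13}. \]
For $|y-y'|>1$ the same bound follows from \eqref{apriori}. It holds for both beams,
and the norm is symmetric in $a$ and $b$, so it holds for $\rho_N^*$. H\"older's
inequality now gives \eqref{translation}.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proof}

By Lemma~\ref{lem-lln}.i it suffices to compare $f_{N,t}$ with $f_t$. Outside the
ages $[0,T]$ both move by the free flow, so only $b\in[0,T]$ has to be considered.

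\subsection{The mean-field scaling}

\begin{proof}[Proof of Theorem~\ref{thm-vlasov}]
Let $F_0(a,\cdot)=F(a,0,\cdot)$ and $F_N:=F_0\circ\Psi_{a,b}^{-1}$, so that
$f_N=F_N^2$. Put
\[ u:=F_N-F,\qquad D(a,b):=\E\|u(a,b,\cdot)\|_2^2. \]
We shall prove that $D\le Ce_N$. Choose $R$ such that both $F^\pm$ are supported in
$\{|x|\le R,\ |v|\le R\}$. Note that $|F_N|\le\|F_0\|_\infty$.

Both $F_N$ and $F$ have the same $L^2(\R^4)$ norm as $F_0$. Hence
\[ D=2\|F_0\|_2^2-2\,\E\langle F_N,F\rangle,\qquad
   \langle F_N,F\rangle=\int F_0(a,z)\,F(a,b,\Psi_{a,b}(z))\dd z. \]
Between kicks, the derivative of the last integral in $b$ is
$-\langle F_N,(K\ast\rho^*)\cdot\nabla_vF\rangle$. At a kick from a particle at $y$
it jumps by $\langle F_N(a,b-,\cdot),\Delta_yF\rangle$, where
\[ \Delta_yF(x,v):=F(x,v+k(x-y))-F(x,v). \]
These jumps are bounded, so Lemma~\ref{lem-lln}.ii gives
\begin{equation}\label{D-identity}
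 D(a,b)=2\,\E\int_0^b\Big(\langle F_N,(K\ast\rho^*)\cdot\nabla_vF\rangle
 -N\int\langle F_N,\Delta_yF\rangle\,\rho_N^*(y)\dd y\Big)\dd b'.
\end{equation}
The integrand is evaluated at $(a,b')$.

Abbreviate $k=k(x-y)$. Taylor's formula for $|k|\le1$ and the triangle inequality
for $|k|>1$ give
\[ \int|\Delta_yF-k\cdot\nabla_vF|\dd v
   \le C\,\mathbf 1_{|x|\le R}\min\{|k|,|k|^2\}. \]
Since $F_N$ is bounded and $k=K/N$, it follows that
\[ N\,|\langle F_N,\Delta_yF-k\cdot\nabla_vF\rangle|\le Ce_N \]
uniformly in $y$. The mass of $\rho_N^*$ is bounded, and $\int F\nabla_vF\dd v=0$.
The integrand in \eqref{D-identity} is therefore at most
\begin{equation}\label{main-term}
 Ce_N+\Big|\int m\cdot\big(K\ast(\rho_N^*-\rho^*)\big)\dd x\Big|,
 \qquad m(x):=\int u\,\nabla_vF\dd v.
\end{equation}

The function $m$ is supported in $\{|x|\le R\}$. It satisfies
$\|m\|_\infty\le C$ and $\|m\|_2\le C\|u\|_2$. We split
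\[ \rho_N^*-\rho^*=r_1+r_2,\qquad
   r_1:=2\int F^*u^*\dd v,\qquad r_2:=\int(u^*)^2\dd v. \]
The function $r_1$ is supported in $\{|x|\le R\}$, and $\|r_1\|_2\le C\|u^*\|_2$. By
Young's inequality,
\[ \Big|\int m\cdot(K\ast r_1)\Big|
   \le\|K\mathbf 1_{|x|\le2R}\|_1\|m\|_2\|r_1\|_2\le C\|u\|_2\|u^*\|_2. \]
The function $r_2$ contains all probes which have left the support of $F^*$. We
control only its $L^1$ norm, but this norm is already quadratic:
\[ \Big|\int m\cdot(K\ast r_2)\Big|
   \le\big\||K|\ast|m|\big\|_\infty\|r_2\|_1\le C\|u^*\|_2^2. \]
Inserting these bounds in \eqref{main-term}, we obtain
\[ D(a,b)\le C\int_0^b\big(e_N+D(a,b')+D^*(a,b')\big)\dd b'. \]

Let $\mathcal D(t)$ be the supremum of $D^\sigma(a,b)$ over both beams and all
$a+b\le t$. It is bounded and nondecreasing, and
$\mathcal D(t)\le Ce_N+C\int_0^t\mathcal D$. Gr\"onwall's lemma gives $D\le Ce_N$.
Finally $\|f_N-f\|_1\le2\|F_0\|_2\|u\|_2$ for each $(a,b)$. Therefore
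\begin{equation}\label{strong}
 \E\,\|f_{N,t}-f_t\|_{L^1([0,T]\times\R^4)}^2\le Ce_N.
\end{equation}
Together with Lemma~\ref{lem-lln}.i this proves the first assertion. The second one
follows from Proposition~\ref{prop-existence}.i.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-chaos}]
We use induction on $n$, starting from the trivial case $n=0$. Let
$|\varphi|\le1$. By symmetry we may assume that $\varphi$ vanishes unless the labels
of its $n$ arguments are increasing. By Lemma~\ref{lem-causal}, the states of the
first $n-1$ particles depend only on the other beam and on points with labels
smaller than that of the last particle. We can thus apply \eqref{mecke} to the sum
over the last particle. This replaces that sum by $N$ times an integral against
$f_{N,t}$.

Replacing $f_{N,t}$ by $f_t$ causes an error of at most
\[ \E\Big[(\#\Pi^\sigma/N)^{n-1}\,\|f_{N,t}-f_t\|_1\Big]\le C_n\sqrt{e_N}, \]
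by \eqref{strong} and the Cauchy--Schwarz inequality. What remains is the integral of
the bounded function $\int\varphi(\cdot,a,z)f_t(a,z)\dd z\dd a$ against
$f_t^{(n-1)}$. The induction hypothesis applies to it.
\end{proof}

\subsection{The Boltzmann--Grad scaling}
Here $f_N$ cannot be expected to converge strongly, because it conserves the $L^2$
norm while \eqref{boltzmann} dissipates it. We compare a local average of $f_N$
with $f$ instead.

\begin{proof}[Proof of Theorem~\ref{thm-boltzmann}]
Since $s>26$, we can choose $\nu\in(0,1]$ with $2(1+\nu)/s<1/13$. Set
\[ \alpha:=\varepsilon^{1/4},\qquad\beta:=\alpha^{1+\nu},\qquad
   \tilde f:=J_\beta\ast_vf_N,\qquad \bar f:=J_\alpha\ast_x\tilde f,\qquad
   u:=\bar f-f. \]
We shall use the bounds
\begin{equation}\label{tilde}
 \|\nabla_v\tilde f\|_\infty\le\frac C\beta,\qquad
 \int|\tilde f(x,v-\xi)-\tilde f(x,v)|\dd v
 \le C\min\Big\{1,\frac{|\xi|}\beta\Big\}\rho_N(x).
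\end{equation}

\medskip\noindent
\emph{Step 1: Evolution of $\bar f$.} Fix $a$. Between kicks $f_N$ is transported
freely. Hence $(\partial_b+v\cdot\nabla_x)\bar f=R_1$, where
\[ R_1(x,v):=\int(v-v')\cdot\nabla J_\alpha(x-x')\,J_\beta(v-v')\,
   f_N(x',v')\dd x'\dd v'. \]
Consequently
\begin{equation}\label{R1}
 \|R_1\|_1\le C\beta/\alpha=C\alpha^\nu.
\end{equation}
At a kick from a particle at $y$, the function $\bar f$ jumps by
\[ \delta_y(x,v):=\int J_\alpha(x-x')
   \big(\tilde f(x',v-k(x'-y))-\tilde f(x',v)\big)\dd x', \]
with $\tilde f$ taken just before the kick. By \eqref{tilde},
\[ \|\delta_y\|_\infty\le\frac{C\varepsilon^2}{\alpha^2\beta},\qquad
   \|\delta_y\|_1\le\frac C\beta\,(|k|\ast\rho_N)(y). \]
Since $N\|k\|_1=\|\kappa\|_1$, $\varepsilon^2=\alpha^8$ and $\beta\ge\alpha^2$, these
bounds imply
\begin{equation}\label{quadratic}
 N\int\|\delta_y\|_2^2\,\rho_N^*(y)\dd y
 \le\frac{C\varepsilon^2}{\alpha^2\beta^2}\|\rho_N\|_2\|\rho_N^*\|_2
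 \le C\alpha^2\|\rho_N\|_2\|\rho_N^*\|_2.
\end{equation}

\medskip\noindent
\emph{Step 2: The mean effect of the kicks.} The substitution
$y=x'-\varepsilon w$ gives
\begin{align*}
 N\int\delta_y\,\rho_N^*(y)\dd y
 &=\iint J_\alpha(x-x')\,\rho_N^*(x'-\varepsilon w)
   \big(\tilde f(x',v-\kappa(w))-\tilde f(x',v)\big)\dd w\dd x'\\
 &=:\rho_N^*(x)\,Q\bar f+R_2.
\end{align*}
The remainder $R_2$ is the same double integral with
$\rho_N^*(x'-\varepsilon w)-\rho_N^*(x)$ in place of
$\rho_N^*(x'-\varepsilon w)$. Writing $x=x'+y$ and using \eqref{tilde}, we bound
$\|R_2\|_1$ by
\[ C\iiint\min\Big\{1,\frac{|\kappa(w)|}\beta\Big\}J_\alpha(y)\,
  \big|\rho_N^*(x'-\varepsilon w)-\rho_N^*(x'+y)\big|\,\rho_N(x')
  \dd x'\dd y\dd w. \]
We apply Corollary~\ref{cor-regularity} with $h=\rho_N$, and then split the integral
in $w$ at $|w|=\beta^{-1/s}$. Since $\varepsilon\beta^{-1/s}\le\alpha$, we obtain
\begin{equation}\label{R2}
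\begin{split}
 \E\int_0^T\!\!\int_0^T\|R_2\|_1\dd b\dd a
 &\le C\int\min\Big\{1,\frac{|\kappa(w)|}\beta\Big\}
      (\alpha+\varepsilon|w|)^{1/13}\dd w\\
 &\le C\beta^{-2/s}\alpha^{1/13}.
\end{split}
\end{equation}
By the choice of $\nu$, this is a positive power of $\alpha$.

\medskip\noindent
\emph{Step 3: An $L^1$ estimate.} Let $\Phi(r)=\sqrt{\alpha^2+r^2}-\alpha$. Then
\[ |\Phi'|\le1,\qquad 0\le\Phi''\le1/\alpha,\qquad
   |r|-\alpha\le\Phi(r)\le|r|. \]
Between kicks, the chain rule along the free flow gives
\[ \frac{\mathrm d}{\mathrm db}\int\Phi(u)\dd z
   =\langle\Phi'(u),R_1-\rho^*Qf\rangle. \]
At a kick, $\int\Phi(u)\dd z$ increases by at most
$\langle\Phi'(u),\delta_y\rangle+\|\delta_y\|_2^2/(2\alpha)$, with $u$ taken just
before the kick. This expression is bounded, so Lemma~\ref{lem-lln}.ii applies to
it. We use Step~2, the bound \eqref{quadratic} and the identity
\[ \rho_N^*Q\bar f-\rho^*Qf=\rho_N^*Qu+(\rho_N^*-\rho^*)Qf. \]
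Since $\|u(a,0,\cdot)\|_1\le C\alpha$ by \eqref{regular-B}, the result is
\begin{equation}\label{ito}
\begin{split}
 \E\int\Phi(u(a,b,z))\dd z\le C\alpha
 &+\E\int_0^b\big\langle\Phi'(u),\,\rho_N^*Qu+(\rho_N^*-\rho^*)Qf\big\rangle\dd b'\\
 &+\E\int_0^T\big(\|R_1\|_1+\|R_2\|_1
   +C\alpha\|\rho_N\|_2\|\rho_N^*\|_2\big)\dd b'.
\end{split}
\end{equation}

By convexity, $\Phi'(u)Qu\le Q\Phi(u)$. For almost every $x$ the function
$\Phi(u(x,\cdot))$ lies in $W^{1,1}(\R^2)$, so $\int Q\Phi(u)\dd v=0$. The
coefficient $\rho_N^*$ is nonnegative and does not depend on $v$. The term with $Qu$
in \eqref{ito} is therefore nonpositive.

For the term with $Qf$, put
\[ \ell(x):=\int|Qf|\dd v\le\|\kappa\|_1\int|\nabla_vf|\dd v. \]
By \eqref{regular-B}, $\ell$ is bounded in $L^1\cap L^\infty$, uniformly in $(a,b)$.
Since $J_\alpha\ast\rho_N^*-\rho^*=\int u^*\dd v$, we have
\[ \|(\rho_N^*-\rho^*)Qf\|_1\le C\|u^*\|_1+R_3,\qquad
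   R_3:=\int|\rho_N^*-J_\alpha\ast\rho_N^*|\,\ell\dd x. \]
Estimate \eqref{translation} with $h=\ell$ gives
\begin{equation}\label{R3}
 \E\int_0^T\!\!\int_0^TR_3\dd b\dd a\le C\alpha^{1/13}.
\end{equation}
Finally, we split phase space at $|z|=\alpha^{-1/5}$. By \eqref{moment} and
\eqref{regular-B},
\[ \|u\|_1\le\int\Phi(u)\dd z+CW(a)\,\alpha^{1/5}. \]

Let $d(a,b):=\E\|u(a,b,\cdot)\|_1$. We insert these bounds in \eqref{ito} and use
\eqref{apriori}, \eqref{R1}, \eqref{R2} and \eqref{R3}. Since $\alpha=N^{-1/8}$, there
are $c>0$, depending only on $s$, and nonnegative functions $\mathcal E^\sigma$ such
that
\begin{equation}\label{volterra}
 d^\sigma(a,b)\le\mathcal E^\sigma(a)+C\int_0^bd^{-\sigma}(b',a)\dd b',
 \qquad\int_0^T\mathcal E^\sigma(a)\dd a\le CN^{-c}.
\end{equation}

\medskip\noindent
\emph{Step 4: Conclusion.} For $\Lambda>0$ let
\[ I:=\sum_\sigma\int_0^T\!\!\int_0^Te^{-\Lambda(a+b)}d^\sigma(a,b)\dd b\dd a. \]
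This is finite, because $d^\sigma$ is bounded. From \eqref{volterra} we get
$I\le CN^{-c}+CI/\Lambda$. Choosing $\Lambda=2C$ gives $I\le CN^{-c}$. A second use
of \eqref{volterra} yields
\[ \int_0^T\sup_{0\le b\le T}d^\sigma(a,b)\dd a\le CN^{-c}. \]
For each $(a,b)$ we also have
$|\langle f_N-\bar f,\varphi\rangle|\le C\alpha\|\nabla_z\varphi\|_\infty$.
Composition with $S_b$, $|b|\le2T$, changes the Lipschitz constant of $\varphi$ by a
bounded factor. The theorem now follows from Lemma~\ref{lem-lln}.i.
\end{proof}

\section{Proofs of Propositions \ref{prop-existence} and \ref{prop-newton}}
\label{sec-props}

\begin{proof}[Proof of Proposition~\ref{prop-existence}]
In this proof a norm ``at time $t$'' means its supremum over both beams and all
$a+b\le t$.

i. Let $F^{(0)}$ be the free evolution of $F_0$. Let $F^{(n+1)}$ solve the linear
transport equation with data $F_0$ and field $E^{(n)}=K\ast\rho^{(n)*}$, where
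$\rho^{(n)}=\int(F^{(n)})^2\dd v$. All iterates are compactly supported, and they are
continuous together with their derivatives in $z$ up to order two. They have the same
$L^p$ norms as $F_0$.

Let $P_n(t)$ be the largest speed in the support of $F^{(n)}$ at time $t$. Then
\[ |E^{(n)}|\le C\|\rho^{(n)}\|_1^{1/2}\|\rho^{(n)}\|_\infty^{1/2}\le CP_n, \]
so $P_{n+1}(t)\le C+C\int_0^tP_n$. Hence all iterates are supported in one compact
set.

For densities which are uniformly bounded and supported in a fixed disc, one has the
classical estimate
\[ \|\nabla(K\ast\rho)\|_\infty\le C\log(e+\|\nabla\rho\|_\infty). \]
It is obtained by splitting the singular integral at the radius
$(e+\|\nabla\rho\|_\infty)^{-1}$. It shows that
$B_n:=\log(e+\|\nabla_zF^{(n)}\|_\infty)$ satisfies
$B_{n+1}(t)\le C+C\int_0^tB_n$. The first derivatives are therefore uniformly
bounded.

Next, $\|\nabla^2E^{(n)}\|_\infty\le C(1+\|\nabla_z^2F^{(n)}\|_\infty)$. After
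differentiating the equation twice and using Gr\"onwall's lemma, we find
\[ \|\nabla_z^2F^{(n+1)}\|_\infty(t)\le C+C\int_0^t\|\nabla_z^2F^{(n)}\|_\infty . \]
So the second derivatives are uniformly bounded too. Subtracting two consecutive
equations gives
\[ \|F^{(n+1)}-F^{(n)}\|_\infty(t)\le C\int_0^t\|F^{(n)}-F^{(n-1)}\|_\infty . \]
The iterates thus converge uniformly. By interpolation, so do their gradients in
$z$. The limit has a Lipschitz gradient in $z$ and is a regular solution.

ii. Let $Q_n$ be the operator with kernel $\kappa_n=\kappa\mathbf 1_{|w|\le n}$. It is
bounded. For a bounded continuous coefficient $r(b,x)\ge0$, the equation
$(\partial_b+v\cdot\nabla_x)h=rQ_nh$ preserves order. Since
$\kappa\in L^1\cap L^\infty$, we have, uniformly in $n$,
\[ |v\cdot\nabla_x\omega|+|Q_n\omega|\le C\omega,\qquad
   \|Q_nh\|_\omega\le C\|\nabla_vh\|_\omega. \]
By comparison with multiples of $\omega$, this linear equation increases
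$\|h\|_\omega$ at an exponential rate of at most $C(1+\|r\|_\infty)$.

Starting from $f^{(0)}=0$, solve
\[ (\partial_b+v\cdot\nabla_x)f^{(n+1)}=\rho^{(n)*}Q_{n+1}f^{(n+1)} \]
with data $f_0$. The derivatives $\nabla_xf^{(n+1)}$ and $\nabla_vf^{(n+1)}$ solve the
same equation with the sources $\nabla\rho^{(n)*}\,Q_{n+1}f^{(n+1)}$ and
$-\nabla_xf^{(n+1)}$, respectively. Hence
$M_n:=\|f^{(n)}\|_\omega+\|\nabla_zf^{(n)}\|_\omega$ satisfies
\[ M_{n+1}(t)\le A_0\exp\Big(C\int_0^t(1+M_n)\Big). \]
If $4CTe^{2CT}A_0\le\log2$, induction gives $M_n\le2A_0e^{2CT}$.

The differences $d_n=\|f^{(n+1)}-f^{(n)}\|_\omega$ then satisfy
\[ d_n(t)\le C\int_0^td_{n-1}+C\|\kappa_{n+1}-\kappa_n\|_1. \]
Gr\"onwall's lemma for the partial sums shows that $\sum_nd_n(2T)<\infty$. The limit
$f$ satisfies $0\le f\le C\omega$ and $|\nabla_zf|\le C\omega$, which implies
\eqref{regular-B}. It solves the integrated form of \eqref{boltzmann} by dominated
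convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-newton}]
By Lemma~\ref{lem-causal}, the set of $z$ for which a probe crosses some particle at
zero transverse distance is Lebesgue null. By \eqref{mecke}, almost surely no two
particles of \eqref{particles} cross at zero transverse distance. Fix such a
realisation, with distinct labels in $(0,T)$. Choose $r_0,t_0>0$ such that each pair
from opposite beams has transverse distance at least $3r_0$ within time $t_0$ of its
crossing time $t_c$.

Let $[0,t_L]\subset[0,2T]$ be the maximal interval on which the solution of
\eqref{newton} has two properties: its transverse positions are within $r_0$ of those
of \eqref{particles}, and its axial velocities are within $\sqrt L$ of their initial
values. For large $L$ all mutual distances are at least $r_0$ on this interval, so no
singularity occurs there.

Particles of the same beam are at distance at least $L/C$, so the force between them
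is $O(1/L)$. For a pair from opposite beams, the axial separation satisfies
\[ \dot\zeta=2L+O(\sqrt L),\qquad \zeta(t)=2L(t-t_c)+O(\sqrt L), \]
and the force is at most $CL/(1+\zeta^2)$. The time integral of this force is bounded.
All velocities therefore stay within a constant of their initial values. This improves
the second property, and it shows that the transverse positions are uniformly
Lipschitz.

Take a sequence $L\to\infty$ along which $t_L$ and the transverse positions converge.
Let $x(t)$ be the transverse separation of a pair from opposite beams. With $\zeta$ as
the variable of integration, its transverse impulse is
\[ -\int\nabla_xU\big(x(t(\zeta)),\zeta\big)\,\frac{L}{\dot\zeta}\dd\zeta. \]
For fixed $\zeta$ we have $t(\zeta)\to t_c$ and $L/\dot\zeta\to1/2$. By dominated
convergence, the impulse over a closed time interval tends to \eqref{eikonal},
evaluated at the limiting separation at time $t_c$, if $t_c$ is an interior point. It
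tends to zero if the interval does not contain $t_c$.

Up to time $\lim t_L$ the limit thus solves \eqref{particles}, whose solution is
unique. This improves the first property as well. Hence $t_L=2T$ for large $L$, and
the stated convergence follows.
\end{proof}

\end{document}
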